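\documentclass[letterpaper,11pt,oneside,onecolumn]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bq}{\bar q}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Power is Proportional to Weight:\\ Optimal Bounds for All Weighted Voting Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that in every weighted voting game the Shapley value of the players outside the $k$ largest is proportional to their weights, up to a total error $O((\bq k)^{-1/2})$. Here $\bq$ is the distance of the relative quota from $\{0,1\}$, and nothing is assumed about the weights. If all relative weights are at most $\rho$, then the Shapley value lies within $\ell_1$-distance $O(\sqrt{\rho/\bq})$ of the weights and of the nucleolus. These bounds are optimal. This determines the rate in Neyman's limit theorem of 1982 and refutes the linear rate conjectured by Kurz.
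\end{abstract}

\section{Introduction}

Cooperative game theory offers several rules for dividing the value that a group of players creates together. The two most studied are the \emph{nucleolus}~\cite{Schmeidler69}, which makes the worst treated coalitions as well off as possible, and the \emph{Shapley value}, which pays every player her average marginal contribution. In a \emph{weighted voting game} each player has a weight, and a coalition wins when its weight reaches a quota. Both rules then measure voting power~\cite{ShapleyShubik54}.

Neither rule is easy to evaluate. The Shapley value of a weighted voting game is $\#\mathcal P$-hard to compute~\cite{Deng94}, and the nucleolus is $\mathcal{NP}$-hard~\cite{Elkind09}. Both can be found in pseudo-polynomial time. For the nucleolus this is a theorem of Pashkovich~\cite{Pashkovich18}, later extended by K\"onemann and Toth~\cite{Koenemann20}.

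These algorithms treat one instance at a time, and they slow down as the weights grow. They leave open the question for which power indices were introduced: \emph{how far can the power of the players be from their weights?} The answer tells us when a computation is needed at all, for which players it is needed, and how much the choice between the two rules matters. For the nucleolus an explicit bound is known~\cite{KNN14}. In this paper we give the optimal bound for the Shapley value.

\subsection{Our Result}

Scale the weights to have sum $1$. Let $\rho$ be the largest weight, let $q$ be the quota, and put $\bq:=\min\{q,1-q\}$. We prove that the Shapley value $\varphi$ satisfies
\[
\|\varphi-w\|_1=O\big(\sqrt{\rho/\bq}\,\big)
\]
with an absolute constant. The bound is attained up to a constant factor throughout the range of $\rho$ and $\bq$.

Our main theorem also covers games with large players. Take any weighted voting game and set aside its $k$ largest players. Then the remaining players share their power in proportion to their weights, up to a total error $O(1/\sqrt{\bq k})$. This bound is optimal as well. It does not depend on the number of players, or on the sizes or arithmetic structure of the weights. The nucleolus has no such property.

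It follows that, for a fixed quota, the entire Shapley vector can be approximated in $\ell_1$ in linear time, however large the weights are. We also obtain a stronger form of Penrose's limit theorem for the Shapley value, and a renewal theorem whose error term is uniform over all bounded step distributions.

\subsection{History of the Question}

Penrose~\cite{Penrose52} asserted that power becomes proportional to weight in large voting bodies. For the Shapley value, the first limit theorems are due to Shapiro and Shapley~\cite{ShapiroShapley78} and to Milnor and Shapley~\cite{MilnorShapley78}, who studied a few large players among many small ones. Small players of arbitrary unequal sizes turned out to be much harder. This case was settled by Neyman~\cite{Neyman82}, who proved that $\|\varphi-w\|_1\to0$ whenever $\rho/\bq\to 0$. His theorem underlies the existence of the asymptotic value for singular games and for weighted majority games~\cite{Neyman81,Neyman88}. It is a qualitative statement, and to our knowledge the rate of convergence has remained unknown.

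Lindner and Machover~\cite{LindnerMachover04} deduced from it a limit theorem for individual players whose weights are replicated in positive proportion. Bennett, De, Servedio and Vlatakis-Gkaragkounis~\cite{BDSV21} proved a quantitative approximation in the $\ell_2$-norm, under regularity assumptions on the weights. Such an approximation does not control the total power of a large set of small players.

Kurz, Napel and Nohn~\cite{KNN14} proved that the nucleolus $x^\star$ satisfies
\begin{equation}\label{eq:knn}
\|x^\star-w\|_1\le 2\rho/\bq\,.
\end{equation}
Kurz~\cite{Kurz18} conjectured that the Shapley value also obeys a bound linear in $\rho/\bq$. Our lower bound shows that it does not.

\subsection{Our Approach}

We start from Owen's formula~\cite{Owen72}, in which the players arrive at independent random times and the Shapley value is an integral over time. The obstacle is that the accumulated weight need not satisfy a local limit theorem. It may be concentrated near different lattices at many different scales. We therefore do not approximate its distribution at all.

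Instead, we write the threshold function as a sum of smooth pieces, one for each scale. The scales are chosen so that the number of players that are significant at a scale doubles from one scale to the next. The accumulated weight passes quickly through the region where a piece is not negligible. Applying Bessel's inequality \emph{after} integrating over time turns this into an $\ell_2$-bound on the Shapley value of the piece. This bound handles the players that are large at the given scale. Applied to the derivatives of the piece, it shows that the small players are paid proportionally. Since the payments of a piece add up to almost zero, the whole piece is negligible, and the errors form a geometric series.

The individual tools are classical. Bessel's inequality for influences is standard in the analysis of Boolean functions, and smoothing by kernels with compactly supported Fourier transform goes back to Berry and Esseen. Our lower bound uses an oceanic game in the sense of~\cite{MilnorShapley78}. The proofs of the two main theorems are self-contained and do not use Neyman's theorem.

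\section{Preliminaries}

A weighted voting game has players $N=\{1,\ldots,n\}$, real weights $w_1\ge\cdots\ge w_n>0$ with $w(N)=1$, and a quota $q\in(0,1)$. Here $w(A):=\sum_{i\in A}w_i$. The value of a coalition $A$ is $f(w(A))$, where
\[
f(s):=\1[s\ge q]\,.
\]
Integral weights with a threshold strictly between $0$ and the total weight are brought to this form by scaling. Players of weight zero have no effect and are omitted. We write $\rho:=w_1$ and $\bq:=\min\{q,1-q\}$.

In an ordering of the players, the \emph{pivot} is the first player with whom the accumulated weight reaches $q$. The \emph{Shapley value} $\varphi_i$ is the probability that $i$ is the pivot of a uniformly random ordering. In particular, $\varphi\ge0$ and $\varphi(N)=1$.

\begin{theorem}[Main Theorem]\label{th:main}
There is an absolute constant $C$ such that the following holds for every weighted voting game.
\begin{enumerate}[(i)]
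\item We have
\[
\|\varphi-w\|_1\le C\sqrt{\rho/\bq}\qquad\text{and}\qquad \|\varphi-w\|_2\le C\rho/\sqrt{\bq}\,.
\]
\item For every $k=1,\ldots,n-1$ and $R:=\{k+1,\ldots,n\}$ we have
\[
\sum_{i\in R}\Big|\varphi_i-\frac{\varphi(R)}{w(R)}\,w_i\Big|\le\frac{C}{\sqrt{\bq k}}\,.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:lower}
For all integers $m,M$ with $1\le m\le M/2$, there is a weighted voting game with
\[
\frac1{2M}\le\rho\le\frac1M\qquad\text{and}\qquad \frac m{2M}\le\bq\le\frac{2m}M
\]
such that, for $k=\lfloor M/2\rfloor$ and every $\lambda\in\R$,
\[
\|\varphi-w\|_1\ge\frac1{100}\sqrt{\rho/\bq}\qquad\text{and}\qquad
\sum_{i>k}|\varphi_i-\lambda w_i|\ge\frac{1}{300\sqrt{\bq k}}\,.
\]
\end{theorem}

Section~\ref{sec:orders} contains the probabilistic estimates. We prove Theorem~\ref{th:main} in Section~\ref{sec:main} and Theorem~\ref{th:lower} in Section~\ref{sec:lower}. Throughout, $a\lesssim b$ means that $a\le Cb$ for an absolute constant $C$. For a random variable $X$ we write $\|X\|_{L^2}:=(\E X^2)^{1/2}$. All functions are Borel measurable.

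\section{Our Estimates for Random Orderings}\label{sec:orders}

Let $T_1,\ldots,T_n$ be independent and uniform on $[0,1]$. We call $T_i$ the arrival time of player $i$. For $A\subseteq N$, $i\in A$ and a bounded function $g:\R\to\R$, define
\begin{align*}
S_A(t)&:=\sum_{j\in A}w_j\1[T_j\le t]\,,\\
D_i^Ag(t)&:=\E\big[g(S_{A\setminus i}(t)+w_i)-g(S_{A\setminus i}(t))\big]\,.
\end{align*}
We omit $A$ when $A=N$. The function $t\mapsto\E g(S_A(t))$ is the restriction of a multilinear polynomial to the diagonal, so
\begin{equation}\label{eq:derivative}
\frac{d}{dt}\,\E g(S_A(t))=\sum_{i\in A}D^A_ig(t)\,.
\end{equation}
For a function $\psi:[0,1]\to[-1,1]$, define the vector $\Phi^\psi(g)\in\R^N$ by
\[
\Phi^\psi_i(g):=\int_0^1\psi(t)D_ig(t)\,dt\,.
\]
We write $\Phi(g)$ when $\psi\equiv1$. Conditioning on $T_i$ gives Owen's formula $\varphi=\Phi(f)$. Integrating~\eqref{eq:derivative} gives
\begin{equation}\label{eq:efficiency}
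\sum_{i\in N}\Phi_i(g)=g(1)-g(0)\,.
\end{equation}

For $r>0$, we count the players at scale $r$ by
\[
\kappa_A(r):=\sum_{i\in A}\min\{1,w_i/r\}\,,\qquad\kappa(r):=\kappa_N(r)\,.
\]
The function $\kappa$ is continuous and non-increasing. It satisfies $\kappa(r)\le 1/r$, and $\kappa(r)=n$ for $r\le w_n$. Finally, we use the envelope
\[
e_r(s):=\big(1+|s-q|/r\big)^{-2}\,.
\]

\subsection{Time Spent in an Interval}

\begin{lemma}\label{lem:occupation}
Let $A\subseteq N$ be non-empty, let $T\in(0,1]$ and let $I=[a,a+r]$. Put
\[
L:=\int_0^T\1[S_A(t)\in I]\,dt\qquad\text{and}\qquad p:=\P(S_A(T)>a-r)\,.
\]
Then $\E L\le 3p/\kappa_A(r)$. If $\kappa_A(r)\ge2$, then also $\|L\|_{L^2}\le 6\sqrt p/\kappa_A(r)$.
\end{lemma}
\begin{proof}
Write $\kappa:=\kappa_A(r)$ and let $\gamma(s):=\min\{\max\{s,a-r\},a+2r\}$. If $S_A(t)\in I$, then one of $S_{A\setminus i}(t)$ and $S_{A\setminus i}(t)+w_i$ lies in $I$. In that case the values of $\gamma$ at these two points differ by at least $\min\{w_i,r\}$. Since $\gamma$ is non-decreasing, we get
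\[
D^A_i\gamma(t)\ge\min\{w_i,r\}\,\P(S_A(t)\in I)\,.
\]
Summing over $i\in A$ and using~\eqref{eq:derivative}, we obtain
\[
r\kappa\,\E L\le\E\gamma(S_A(T))-\gamma(0)\le 3rp\,.
\]
This is the first claim.

For the second claim, we start from
\[
\E L^2=2\int_0^T\!\int_0^{T-h}\P\big(S_A(t)\in I,\ S_A(t+h)\in I\big)\,dt\,dh\,.
\]
The event in the integrand implies that the set $B$ of players of $A$ arriving in $(t,t+h]$ satisfies $w(B)\le r$. The law of $B$ does not depend on $t$, and $w(B)$ has the law of $S_A(h)$. Given $B$, the variable $S_A(t)$ has the law of $S_{A\setminus B}(t/(1-h))$.

If $w(B)\le r$, then $\kappa_{A\setminus B}(r)\ge\kappa-1$. Moreover, $(T-h)/(1-h)\le T$ and $S_{A\setminus B}(T)\le S_A(T)$. So the first claim, applied to $A\setminus B$, bounds the inner integral by
\[
\P(S_A(h)\le r)\cdot\frac{3p}{\kappa-1}\,.
\]
The first claim, applied to the interval $[0,r]$, also gives $\int_0^1\P(S_A(h)\le r)\,dh\le3/\kappa$. Hence $\E L^2\le 18p/(\kappa(\kappa-1))\le36p/\kappa^2$.
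\end{proof}

Cover $\R$ by the intervals $I_j:=[q+jr,q+(j+1)r]$, $j\in\Z$. The suprema of $e_r$ on these intervals sum to $\pi^2/3$. Apply Lemma~\ref{lem:occupation} to the translates $I_j-c$ and use the triangle inequality. For every $c\in\R$ this gives
\begin{equation}\label{eq:envelope}
\Big\|\int_0^1e_r(S_A(t)+c)\,dt\Big\|_{L^2}\le\frac{20}{\kappa_A(r)}\qquad\text{whenever }\kappa_A(r)\ge2\,.
\end{equation}

\subsection{Bessel's Inequality on a Time Window}

\begin{lemma}\label{lem:bessel}
Let $A\subseteq N$, $0<\eta\le1/4$ and $|\psi|\le1$, and let $g$ be bounded. Then
\[
\bigg(\sum_{i\in A}\Big(\int_\eta^{2\eta}\psi(t)D^A_ig(t)\,dt\Big)^2\bigg)^{1/2}
\le\sqrt{\frac2\eta}\ \Big\|\int_\eta^{2\eta}|g(S_A(t))|\,dt\Big\|_{L^2}\,.
\]
\end{lemma}
\begin{proof}
Define
\[
\chi_i:=\frac1\eta\,\1[T_i<\eta]-2\cdot\1[T_i>1/2]\,,\qquad H:=\int_\eta^{2\eta}\psi(t)g(S_A(t))\,dt\,.
\]
The variables $\chi_i$ are independent, with mean $0$ and variance $1/\eta+2\le2/\eta$. For $t\in[\eta,2\eta]$, player $i$ has arrived by time $t$ if $T_i<\eta$, and has not arrived if $T_i>1/2$. Thus $\E[\chi_i\,g(S_A(t))]=D^A_ig(t)$. So the integral belonging to $i$ on the left-hand side equals $\E[\chi_iH]$. Bessel's inequality gives $\sum_{i\in A}(\E[\chi_iH])^2\le(2/\eta)\,\E H^2$.
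\end{proof}

\subsection{Functions Concentrated Near the Quota}

The next lemma is the central estimate of the paper. It requires no smoothness of $g$.

\begin{lemma}\label{lem:key}
Suppose that $\bq\kappa(r)\ge16$, $|g|\le e_r$ and $|\psi|\le1$. Then
\[
\|\Phi^\psi(g)\|_2\lesssim\frac1{\sqrt{\bq}\,\kappa(r)}\,.
\]
\end{lemma}
\begin{proof}
The variable $S_{N\setminus i}(1-t)$ has the law of $1-w_i-S_{N\setminus i}(t)$. Hence $D_ig(1-t)=-D_i\tilde g(t)$, where $\tilde g(s):=g(1-s)$. The function $\tilde g$ satisfies the hypothesis of the lemma for the quota $1-q$. We may therefore treat the two halves of $[0,1]$ separately, and assume that $\psi$ vanishes on $(1/2,1]$.

Write $\kappa:=\kappa(r)$. Then $\kappa\ge32$ and $r\le1/\kappa\le\bq/16$. Let
\[
G:=\{i\in N: w_i>\bq/8\}\qquad\text{and}\qquad A:=N\setminus G\,.
\]
We have $|G|\le8/\bq\le\kappa/2$, and so $\kappa_A(r)\ge\kappa/2$.

For every player $i$, inequality~\eqref{eq:envelope} for the set $N\setminus i$ gives $|\Phi^\psi_i(g)|\le40/(\kappa-1)$. So the coordinates in $G$ have $\ell_2$-norm $\lesssim1/(\sqrt{\bq}\,\kappa)$.

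It remains to bound the coordinates in $A$. For $\eta\in\{1/4,1/8,1/16,\ldots\}$, let $y^\eta\in\R^A$ be the vector with
\[
y^\eta_i:=\int_\eta^{2\eta}\psi(t)D_ig(t)\,dt\,.
\]
The restriction of $\Phi^\psi(g)$ to $A$ is $\sum_\eta y^\eta$. We claim that
\begin{equation}\label{eq:windows}
\|y^\eta\|_2\lesssim\frac{\min\{1,\eta/\bq\}}{\sqrt\eta\,\kappa}\,.
\end{equation}
The right-hand side decays geometrically as $\eta$ moves away from $\bq$ in either direction. So summing~\eqref{eq:windows} over $\eta$ proves the lemma.

For $\eta>\bq$, the claim follows from Lemma~\ref{lem:bessel} and~\eqref{eq:envelope}, both applied to $N$. Now let $\eta\le\bq$. We condition on the set $B$ of players of $G$ that have arrived by time $t$. For $i\in A$ this gives
\[
D_ig(t)=\sum_{B\subseteq G}t^{|B|}(1-t)^{|G\setminus B|}\,D^A_ig_B(t)\,,\qquad g_B(s):=g(s+w(B))\,.
\]
On $[\eta,2\eta]$, the coefficient of $B$ is at most $(2\eta)^{|B|}$. By Lemma~\ref{lem:bessel} and~\eqref{eq:envelope}, both applied to $A$, the terms with $B\ne\emptyset$ contribute to $\|y^\eta\|_2$ at most a constant times
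\[
\frac{(1+2\eta)^{|G|}-1}{\sqrt\eta\,\kappa}\lesssim\frac{\eta/\bq}{\sqrt\eta\,\kappa}\,.
\]
Here we used that $\eta|G|\le8\eta/\bq\le8$.

For the term $B=\emptyset$, by Lemma~\ref{lem:bessel} it suffices to show that
\begin{equation}\label{eq:early}
\Big\|\int_0^{2\eta}e_r(S_A(t))\,dt\Big\|_{L^2}\lesssim\frac{\eta}{\bq\kappa}\,.
\end{equation}
When $S_A(t)\le q/2$, the integrand is at most $2r/q\le2/(\bq\kappa)$. Such times contribute at most $4\eta/(\bq\kappa)$.

At all other times, $S_A(t)$ lies in an interval $I_j=[a,a+r]$ that meets $(q/2,\infty)$. For such an interval we have $a-r>q/2-2r\ge3\bq/8$. Consider
\[
Z:=\sum_{\substack{i,i'\in A\\ i\ne i'}}w_iw_{i'}\1[T_i\le2\eta]\,\1[T_{i'}\le2\eta]\,.
\]
We have $\E Z\le4\eta^2$. All weights in $A$ are at most $\bq/8$, so $Z\ge S_A(2\eta)\,(S_A(2\eta)-\bq/8)$. Markov's inequality now gives
\[
\P\big(S_A(2\eta)>3\bq/8\big)\le\P\big(Z\ge3\bq^2/32\big)\lesssim(\eta/\bq)^2\,.
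\]
By Lemma~\ref{lem:occupation} with $T=2\eta$, the time that $S_A$ spends in each of these intervals up to time $2\eta$ has $L^2$-norm $\lesssim\eta/(\bq\kappa)$. Multiplying by the supremum of $e_r$ on $I_j$ and summing over $j$ proves~\eqref{eq:early}.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

\subsection{Smoothing the Threshold}

Fix a smooth even function $\theta:\R\to\R$ that vanishes outside $[-1/2,1/2]$ and satisfies $\theta(0)=1$. Define
\[
K(s):=\frac1{2\pi}\int_\R\theta(\xi)e^{\mathrm i\xi s}\,d\xi\qquad\text{and}\qquad
f_r(s):=\int_{-\infty}^{(s-q)/r}K(u)\,du\,.
\]
The function $K$ is real and has integral $1$. The function $\xi^j\theta(\xi)$ and its first three derivatives are $O((1+j)^32^{-j})$, so they are bounded uniformly in $j$. Integrating by parts three times, we get $|K^{(j)}(s)|\lesssim(1+|s|)^{-3}$ for all $j\ge0$. Consequently,
\begin{equation}\label{eq:smooth}
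|f-f_r|\lesssim e_r\qquad\text{and}\qquad|f_r^{(j)}|\lesssim r^{-j}e_r\quad\text{for all }j\ge1\,,
\end{equation}
with a constant that does not depend on $j$.

\subsection{Small Players in a Smooth Game}

\begin{lemma}\label{lem:linear}
Suppose that $\bq\kappa(r)\ge16$ and $0<r'\le r$. Let $g$ be a bounded smooth function with $|g^{(j)}|\le(r')^{-j}e_r$ for all $j\ge1$. Let $U:=\{i\in N:w_i\le r'\}$. Then there is $\lambda\in\R$ such that
\[
\Big(\sum_{i\in U}(\Phi_i(g)-\lambda w_i)^2\Big)^{1/2}\lesssim\frac1{\sqrt{\bq}\,\kappa(r)}
\quad\text{and}\quad
\sum_{i\in U}|\Phi_i(g)-\lambda w_i|\lesssim\frac{\sqrt{\kappa(r')}}{\sqrt{\bq}\,\kappa(r)}\,.
\]
\end{lemma}
\begin{proof}
Write $z/(e^z-1)=\sum_{j\ge0}\beta_jz^j$, so that $j!\,\beta_j$ is the $j$-th Bernoulli number. We have $\beta_0=1$ and $|\beta_j|\le2^{-j}$. For $0\le h\le r'$, we have the Euler--Maclaurin identity
\[
hg'(s)=\sum_{j\ge0}\beta_jh^j\big(g^{(j)}(s+h)-g^{(j)}(s)\big)\,.
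\]
To verify it, expand each difference in its Taylor series at $s$. By the bounds on the derivatives, these series represent the differences, and the resulting double series converges absolutely. The coefficient of $h^\ell g^{(\ell)}(s)$ is the coefficient of $z^\ell$ in $(e^z-1)\sum_j\beta_jz^j=z$.

For $i\in U$, apply the identity with $h=w_i$ and $s=S_{N\setminus i}(t)$, and take expectations. Conditioning on whether $i$ has arrived gives $\E g'(S(t))=\E g'(S_{N\setminus i}(t))+tD_ig'(t)$. Therefore
\[
w_i\,\E g'(S(t))=D_ig(t)+\sum_{j\ge1}\beta_jw_i^jD_ig^{(j)}(t)+t\,w_iD_ig'(t)\,.
\]
Let $\lambda:=\int_0^1\E g'(S(t))\,dt$ and $\psi(t):=t$. Integrating over $t$, we obtain
\[
|\Phi_i(g)-\lambda w_i|\le\frac{w_i}{r'}\,b_i\,,\qquad\text{where}\quad
b_i:=\sum_{j\ge1}2^{-j}\big|\Phi_i\big((r')^jg^{(j)}\big)\big|+\big|\Phi^\psi_i(r'g')\big|\,.
\]
Every function $(r')^jg^{(j)}$ with $j\ge1$ is bounded by $e_r$ in absolute value. So Lemma~\ref{lem:key} gives $\|b\|_2\lesssim1/(\sqrt{\bq}\,\kappa(r))$, and the first inequality follows. The second follows by Cauchy--Schwarz, because $\sum_{i\in U}(w_i/r')^2\le\kappa(r')$.
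\end{proof}

\subsection{Summing over the Scales}

We now show that smoothing the threshold changes the Shapley value very little.

\begin{lemma}\label{lem:scales}
If $\bq\kappa(r)\ge16$, then $\|\Phi(f-f_r)\|_1\lesssim1/\sqrt{\bq\kappa(r)}$.
\end{lemma}
\begin{proof}
Let $L$ be the largest integer with $2^L\kappa(r)\le n$, and put $\kappa_\ell:=2^\ell\kappa(r)$. Since $\kappa$ is continuous, there are scales $r=r_0>r_1>\cdots>r_L>0$ with $\kappa(r_\ell)=\kappa_\ell$. Define
\[
g_\ell:=f_{r_{\ell+1}}-f_{r_\ell}\quad\text{for }0\le\ell<L\,,\qquad g_L:=f-f_{r_L}\,.
\]
Then $f-f_r=g_0+\cdots+g_L$. It suffices to prove that
\begin{equation}\label{eq:piece}
\|\Phi(g_\ell)\|_1\lesssim\frac1{\sqrt{\bq\kappa_\ell}}\qquad\text{for }\ell=0,\ldots,L\,,
\end{equation}
because these bounds form a geometric series.

The envelope $e_r$ is increasing in $r$. So~\eqref{eq:smooth} gives $|g_\ell|\lesssim e_{r_\ell}$, and Lemma~\ref{lem:key} gives
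\begin{equation}\label{eq:piece2}
\|\Phi(g_\ell)\|_2\lesssim\frac1{\sqrt{\bq}\,\kappa_\ell}\,.
\end{equation}
Since $n<2\kappa_L$, Cauchy--Schwarz proves~\eqref{eq:piece} for $\ell=L$.

Let $\ell<L$, and let $U:=\{i\in N:w_i\le r_{\ell+1}\}$. At most $\kappa(r_{\ell+1})=2\kappa_\ell$ players lie outside $U$. So~\eqref{eq:piece2} gives
\[
\sum_{i\notin U}|\Phi_i(g_\ell)|\lesssim\frac1{\sqrt{\bq\kappa_\ell}}\,.
\]
By~\eqref{eq:smooth}, a constant multiple of $g_\ell$ satisfies the hypothesis of Lemma~\ref{lem:linear} for the scales $r_\ell$ and $r_{\ell+1}$. Hence there is $\lambda_\ell\in\R$ with
\[
\sum_{i\in U}|\Phi_i(g_\ell)-\lambda_\ell w_i|\lesssim\frac1{\sqrt{\bq\kappa_\ell}}\,.
\]
Finally, by~\eqref{eq:efficiency} and $r_\ell\le1/\kappa_\ell$,
\[
\Big|\sum_{i\in N}\Phi_i(g_\ell)\Big|\lesssim e_{r_\ell}(0)+e_{r_\ell}(1)\le\frac2{(\bq\kappa_\ell)^2}\lesssim\frac1{\sqrt{\bq\kappa_\ell}}\,.
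\]
The last three displays together imply $|\lambda_\ell|\,w(U)\lesssim1/\sqrt{\bq\kappa_\ell}$. Combining this with the first two of them proves~\eqref{eq:piece}.
\end{proof}

\subsection{Completing the Proof}

Both parts of Theorem~\ref{th:main} are special cases of the following statement.

\begin{theorem}\label{th:general}
For every weighted voting game and every $r>0$, there is $\lambda\in\R$ such that
\[
\sum_{i\,:\,w_i\le r}|\varphi_i-\lambda w_i|\lesssim\frac1{\sqrt{\bq\kappa(r)}}
\quad\text{and}\quad
\Big(\sum_{i\,:\,w_i\le r}(\varphi_i-\lambda w_i)^2\Big)^{1/2}\lesssim\frac1{\sqrt{\bq}\,\kappa(r)}\,.
\]
\end{theorem}
\begin{proof}
Suppose first that $\bq\kappa(r)\ge16$. Write $\varphi=\Phi(f_r)+\Phi(f-f_r)$. By~\eqref{eq:smooth}, Lemma~\ref{lem:linear} with $r'=r$ applies to a constant multiple of $f_r$. It provides $\lambda$ and gives both bounds for the first term. The second term is bounded in $\ell_1$ by Lemma~\ref{lem:scales}, and in $\ell_2$ by Lemma~\ref{lem:key}.

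Now suppose that $\bq\kappa(r)<16$, and take $\lambda=0$. The first bound holds because $\varphi(N)=1$. For the second, let $w_i\le r$. If $\kappa(r)\ge2$, then Lemma~\ref{lem:occupation} gives
\[
\varphi_i\le\int_0^1\P\big(S_{N\setminus i}(t)\in[q-r,q]\big)\,dt\le\frac3{\kappa(r)-1}\le\frac6{\kappa(r)}\,.
\]
If $\kappa(r)<2$, then $\varphi_i\le6/\kappa(r)$ holds trivially. So the sum of the squares is at most $6/\kappa(r)\le96/(\bq\kappa(r)^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For every non-empty $R\subseteq N$ and every $\lambda\in\R$, we have
\begin{equation}\label{eq:normalize}
\Big|\lambda-\frac{\varphi(R)}{w(R)}\Big|\,w(R)\le\sum_{i\in R}|\varphi_i-\lambda w_i|\,.
\end{equation}
So replacing $\lambda$ by $\varphi(R)/w(R)$ at most doubles the $\ell_1$-error on $R$.

For (ii), apply Theorem~\ref{th:general} with $r=w_k$. Then $\kappa(r)\ge k$, and $w_i\le r$ for all $i>k$.

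For (i), apply Theorem~\ref{th:general} with $r=\rho$, so that $\kappa(r)=1/\rho$, and take $R=N$. This gives the $\ell_1$-bound. By~\eqref{eq:normalize} it also gives $|\lambda-1|\lesssim\sqrt{\rho/\bq}$. Since $\|w\|_2\le\sqrt\rho$, we get
\[
\|\varphi-w\|_2\le\|\varphi-\lambda w\|_2+|\lambda-1|\,\|w\|_2\lesssim\rho/\sqrt{\bq}\,.\qedhere
\]
\end{proof}

\section{Optimality of the Bounds}\label{sec:lower}

We take many players of equal weight and add an ocean of tiny players. The ocean is small enough that its accumulated weight is almost deterministic when the quota is reached. We can then place the quota so that the ocean is almost never pivotal.

\begin{proof}[Proof of Theorem~\ref{th:lower}]
We describe the game before scaling. There are $M$ \emph{unit players} of weight $1$, and $M'$ \emph{small players} of weight $D/M'$, where $M'$ is large. The total weight $D$ of the small players and the threshold $W$ are
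\[
D:=\frac M{100\sqrt m}\qquad\text{and}\qquad W:=m+\frac12+\frac{Dm}M\,.
\]
After scaling, we have $\rho=1/(M+D)$ and $q=m/M+\rho/2$. Since $m\le M/2$, it follows that $m/M-\rho/2\le\bq\le m/M+\rho/2$. This gives the stated ranges of $\rho$ and $\bq$. It also gives
\begin{equation}\label{eq:parameters}
\rho/\bq\le2/m\qquad\text{and}\qquad\bq k\ge m/6\,,
\end{equation}
where we used $k\ge M/3$. The small players have total relative weight
\[
d:=\frac D{M+D}\ge\frac1{101\sqrt m}\,.
\]
Let $P$ be their total Shapley value. We show that $P\le d/100$ when $M'$ is large enough.

Let $X(t)$ be the number of unit players that have arrived by time $t$. As $M'\to\infty$, the weight of the small players that have arrived by time $t$ converges to $Dt$, uniformly in $t$ and almost surely. Almost surely, the increasing process $X(t)+Dt$ either jumps from strictly below $W$ to strictly above $W$, or takes the value $W$ at some time. In the first case, the pivot is a unit player for all large $M'$. In the second case, $X(t_j)=m-j$ for some integer $j$ with $t_j\in[0,1]$, where
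\[
t_j:=\frac{W-(m-j)}D=\frac mM+\frac{j+1/2}D\,.
\]
Hence $\limsup_{M'\to\infty}P\le\sum_j\P(X(t_j)=m-j)$. The sum is over all $j$ with $0\le m-j\le M$ and $t_j\in[0,1]$.

Fix such a $j$, and put $u:=m-j$. The variable $X(t)$ is binomial, so
\[
\P(X(t_j)=u)=\P\big(X(u/M)=u\big)\cdot\exp\big(-M\cdot\mathrm{KL}(u/M,t_j)\big)\,,
\]
where $\mathrm{KL}$ is the relative entropy of two Bernoulli distributions.

The first factor is at most $2(1+|j|)/\sqrt m$. This is trivial if $|j|\ge m/2$. Otherwise $m/2<u<3M/4$, and Stirling's formula bounds the factor by $\sqrt{M/(2\pi u(M-u))}\le2/\sqrt m$.

For the second factor, put
\[
z:=|Mt_j-u|=100\sqrt m\,|j+1/2|+|j|\,.
\]
Then $z\ge\sqrt m$ and $\max\{Mt_j,u\}\le m+z$. The standard inequality $\mathrm{KL}(a,b)\ge(a-b)^2/(2\max\{a,b\})$ gives
\[
M\cdot\mathrm{KL}(u/M,t_j)\ge\frac{z^2}{2(m+z)}\ge\frac z{4\sqrt m}\ge25\,|j+1/2|\,.
\]
Altogether,
\[
\limsup_{M'\to\infty}P\le\frac2{\sqrt m}\sum_{j\in\Z}(1+|j|)\,e^{-25|j+1/2|}<\frac{3\cdot10^{-5}}{\sqrt m}<\frac d{100}\,.
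\]

Fix $M'$ with $P\le d/100$. Then $\|\varphi-w\|_1\ge2(d-P)\ge1.98\,d$. With~\eqref{eq:parameters}, this gives the first inequality of the theorem.

By symmetry, the ratio $\varphi_i/w_i$ equals $(1-P)/(1-d)\ge1$ for every unit player, and $P/d\le1/100$ for every small player. The unit players outside the $k$ largest have total weight at least $(1-d)/2\ge d$. So for every $\lambda$,
\[
\sum_{i>k}|\varphi_i-\lambda w_i|\ge d\,\Big|\frac{1-P}{1-d}-\lambda\Big|+d\,\Big|\frac Pd-\lambda\Big|\ge0.99\,d\,.
\]
With~\eqref{eq:parameters}, this gives the second inequality.
\end{proof}

Taking $M=2m$ and $m\to\infty$, we get games with $q\to1/2$ and $\|\varphi-w\|_1/\rho\to\infty$. Thus the conjectured linear bound fails for every choice of the constant.

\section{Consequences and Generalizations of the Result}

\subsection{The Shapley Value and the Nucleolus}

Combining the theorem~\eqref{eq:knn} of Kurz, Napel and Nohn with Theorems~\ref{th:main} and~\ref{th:lower} gives the largest possible distance between the two rules.

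\begin{corollary}
If $\rho<\bq$, then the nucleolus $x^\star$ satisfies $\|\varphi-x^\star\|_1\lesssim\sqrt{\rho/\bq}$. For the games of Theorem~\ref{th:lower} with $m$ larger than an absolute constant, we have $\|\varphi-x^\star\|_1\ge\frac1{200}\sqrt{\rho/\bq}$.
\end{corollary}

\begin{remark}
Theorem~\ref{th:main}(ii) has no analogue for the nucleolus. Let $s$ be divisible by $4$. Take $s/2$ minor players of weight $1$, $s/2$ minor players of weight $2$, one major player of weight $3s/2-1$, and the threshold $3s/2$. The relative quota is close to $1/2$. This is the apex game, which also has the homogeneous weights $(s-1,1,\ldots,1)$. By a theorem of Peleg~\cite{Peleg68}, the nucleolus of a constant-sum homogeneous game without null players equals its normalized homogeneous weights. So every minor player receives $1/(2s-1)$. Even after the $s/4$ largest players are set aside, these payoffs have $\ell_1$-distance at least $1/16$ from every multiple of the original weights.
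\end{remark}

\subsection{Approximation in Linear Time}

The usual way to approximate the Shapley value is to sample orderings; see for example~\cite{Bachrach10}. The empirical distribution of the pivot needs order $n/\varepsilon^2$ samples in the worst case to reach $\ell_1$-error $\varepsilon$. Theorem~\ref{th:main} removes this dependence on $n$.

\begin{corollary}
Given a weighted voting game and $\varepsilon\in(0,1)$, a randomized algorithm finds a vector $x$ such that $\|x-\varphi\|_1\le\varepsilon$ with probability at least $2/3$. It uses $O(1/(\bq\varepsilon^4))$ random orderings and $O(n/(\bq\varepsilon^4))$ arithmetic operations.
\end{corollary}
\begin{proof}
Let $k:=\min\{n-1,\lceil4C^2/(\bq\varepsilon^2)\rceil\}$, and find the $k$ largest players by linear-time selection. Let $R$ be the set of the other players. Sample $s:=\lceil36(k+1)/\varepsilon^2\rceil$ orderings, and find each pivot in $O(n)$ operations. Estimate $(\varphi_1,\ldots,\varphi_k,\varphi(R))$ by the observed frequencies. The expected $\ell_1$-error is at most $\sqrt{(k+1)/s}\le\varepsilon/6$. So the error is at most $\varepsilon/2$ with probability at least $2/3$.

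Now divide the estimate of $\varphi(R)$ among the players of $R$ in proportion to their weights. By Theorem~\ref{th:main}(ii), this adds an error of at most $\varepsilon/2$. If $k=n-1$, it adds no error.
\end{proof}

\subsection{Individual Players}

Players of equal weight have equal Shapley values. So the $\ell_2$-bound of Theorem~\ref{th:main}(i) gives the following.

\begin{corollary}
If at least $s$ players have the same weight as player $i$, then
\[
\Big|\frac{\varphi_i}{w_i}-1\Big|\le\frac{C\rho}{w_i\sqrt{\bq s}}\,.
\]
Moreover, if $w_1/w_n\le\beta$, then at most $C^2\beta^2/(\bq\varepsilon^2)$ players satisfy $|\varphi_i/w_i-1|\ge\varepsilon$.
\end{corollary}

Thus, for a fixed quota and weights of bounded ratio, Penrose's limit theorem holds as soon as the multiplicity of a weight tends to infinity. The multiplicity need not be a positive proportion of $n$.

\subsection{Other Functions of the Weight}

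Let $\mu$ be a finite signed measure on $(0,1)$, and consider the game in which a coalition $A$ has value $\int\1[w(A)\ge q]\,d\mu(q)$. The Shapley value is linear in the game. So Theorem~\ref{th:main}(i) shows that the Shapley value $\varphi^\mu$ of this game satisfies
\[
\big\|\varphi^\mu-\mu\big((0,1)\big)\,w\big\|_1\le\int_{(0,1)}\min\big\{2,\,C\sqrt{\rho/\bq}\,\big\}\,d|\mu|(q)\,.
\]
The right-hand side tends to $0$ with $\rho$. This gives an explicit error term for the convergence to the asymptotic value established in~\cite{Neyman81}.

\subsection{A Uniform Renewal Theorem}

Neyman~\cite{Neyman82} observed that his result implies a uniform version of the renewal theorem. We obtain one with an explicit error term, which holds for lattice and non-lattice distributions alike.

\begin{corollary}
Let $X_1,X_2,\ldots$ be independent and identically distributed with values in $(0,b]$. Let $x>0$, and let $J$ be the first index with $X_1+\cdots+X_J\ge x$. Then for every Borel set $B$,
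\[
\Big|\P(X_J\in B)-\frac{\E\big[X_1\1[X_1\in B]\big]}{\E X_1}\Big|\le C\sqrt{b/x}\,.
\]
\end{corollary}
\begin{proof}
Condition on the multiset $\{X_1,\ldots,X_n\}$, and suppose that its sum is at least $2x$. The order of its elements is uniformly random. So $X_J$ is the weight of the pivot in a weighted voting game with $\rho/\bq\le b/x$. By Theorem~\ref{th:main}(i), the conditional probability of $X_J\in B$ is within $C\sqrt{b/x}$ of
\[
\frac{\sum_{i\le n}X_i\1[X_i\in B]}{\sum_{i\le n}X_i}\,.
\]
Now let $n\to\infty$ and apply the law of large numbers.
\end{proof}

\end{document}
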